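\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[vlined,boxed,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\prv}{prev}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\key}{key}

\title{Minimum-Cost Temporal Walks in Linear Time\\ from Three Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunelli and Viennot proved that single-source minimum-cost temporal walks under waiting-time constraints can be computed in linear time, for any isotone cost structure, from the space-time representation of a temporal graph without zero-cycles. We give a short proof of this theorem. The edges entering each node are cut into blocks, without looking at costs, so that the possible predecessors of any edge form a suffix of one block and a prefix of the next. Minimum costs then satisfy three recurrences of constant size per edge, and the algorithm evaluates them in topological order. The same recurrences give a short proof of their $O(M\log n)$ bound for temporal graphs with $n$ nodes and $M$ edges in which zero-cycles are allowed.
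\end{abstract}

\section{Introduction}

In an acyclic digraph, shortest paths from a source take linear time: one writes down Bellman's equations and evaluates them in topological order. Temporal graphs, which model timetables and records of contacts, invite the same treatment because time only moves forward. A temporal edge $(u,v,\tau,\lambda)$ is a single trip that leaves $u$ at time $\tau$ and enters $v$ at time $\tau+\lambda$. A temporal walk strings such trips together, and each stay at an intermediate node $v$ must last at least $\alpha_v$ and at most $\beta_v$. Walks can be ranked by arrival time, duration, number of edges, total waiting time, or a combination of these.

The obstacle is size. A node with $k$ incoming and $k$ outgoing edges may offer $k^2$ connections, so Bellman's equations may have $\Theta(M^2)$ terms for $M$ edges. When waiting is unbounded, a path of waiting arcs at each node represents all the connections at once. Such a path cannot express a maximum waiting time. We show that two paths can, if they run in opposite directions and are cut at suitable places.

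\smallskip
\textbf{Related work.}
With unrestricted waiting and suitably sorted input, linear-time algorithms for some criteria are given in~\cite{Dibbelt,Wu}. With bounded waiting, finding a temporal walk that repeats no node is NP-hard~\cite{Casteigts}, but optimal walks remain tractable. Dean~\cite{Dean} handles waiting policies in discrete time by speeding up dynamic programming. Bentert, Himmel, Nichterlein and Niedermeier~\cite{Bentert} optimize linear combinations of the usual criteria in $O(M\log M)$ time. The digraph of all admissible connections is known as the event graph~\cite{Kivela}.

Brunelli and Viennot~\cite{BV} reached linear time for every isotone cost structure, provided that no cycle can be traversed in zero time. Their algorithm scans the edges in a special order. At each node it maintains a list of intervals of outgoing edges, sorted by tentative cost, and it shortens, merges and finalizes these intervals during the scan. The case of reachability appears in~\cite{BVreach}, and the interval lists are used again for temporal betweenness in~\cite{BCV}. We know of no other proof of the general theorem.

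Our tool comes from the computation of running minima. Van Herk~\cite{vanHerk} and Gil and Werman~\cite{GilWerman} cut an array into blocks and obtain the minimum of each fixed-length window from one suffix minimum and one prefix minimum. The Two-Stacks algorithm (see~\cite{TwoStacks}) does the same for windows of varying length. Lemma~\ref{lem:cut} below is a static form of that algorithm, and we claim no novelty for the idea.

\smallskip
\textbf{Contribution.}
We give a simpler proof of the main theorem of~\cite{BV}. One argument covers both its form for two sorted lists (Theorem~2 there) and its form for the space-time representation (Corollary~2 there).

A list sorted by cost, like the usual monotone queue for running minima, changes shape as costs are discovered. One must therefore schedule its updates and prove an invariant. Our observation is that blocks depend on times only, so they can be fixed \emph{before any cost is known}. The event graph is then replaced by a static digraph with $3M$ vertices and at most $6M$ arcs, and the textbook method applies. Table~\ref{tab} compares the two proofs. The time bounds are those of~\cite{BV}, and no result of that paper is used.

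\begin{table}[t]
\centering\small
\begin{tabular}{@{}p{2.9cm}p{7cm}p{5.2cm}@{}}
\toprule
Step & Brunelli and Viennot~\cite{BV} & This paper\\
\midrule
Order of evaluation & Half-extend-respecting order, assumed or built by a separate algorithm (Proposition~2) & Any topological order\\[2pt]
Best predecessor & Interval lists updated as costs are found (Algorithms~2 and~3) & Two table look-ups\\[2pt]
Correctness & Invariant on a class of walks that respect both input lists (Lemmas~1 and~2) & Three identities\\[2pt]
Zero-cycles & Dijkstra's algorithm, then reordering of both lists (Section~8) & Dijkstra's algorithm in each strong component\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs. Numbers in the middle column refer to~\cite{BV}.}
\label{tab}
\end{table}

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:cut} proves the lemma on blocks, and Section~\ref{sec:main} derives the main theorem from it. Section~\ref{sec:zero}, which the main theorem does not need, treats zero-cycles.

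\section{Preliminary definitions}\label{sec:def}

We use the model of~\cite{BV}. A \emph{temporal graph} $G=(V,E,\alpha,\beta)$ has $n$ nodes, $M$ edges, and waiting bounds $\alpha_v,\beta_v\in[0,+\infty]$ at each node $v$. An \emph{edge} $e=(u,v,\tau,\lambda)$ has tail $u$, head $v$, travel time $\lambda\ge0$, departure time $\dep(e)=\tau\in\mathbb R$ and arrival time $\arr(e)=\tau+\lambda$. Isolated nodes are ignored, so \emph{linear} means $O(M)$.

An edge $f$ \emph{extends} an edge $e$ if the head $v$ of $e$ is the tail of $f$ and
\[
\arr(e)+\alpha_v\le\dep(f)\le\arr(e)+\beta_v .
\]
The \emph{window} $W(f)$ is the set of edges that $f$ extends. A \emph{walk} is a non-empty sequence of edges, each extending the previous one. It is a walk \emph{from} the tail of its first edge. We write $Q.f$ for the walk $Q$ followed by the edge $f$.

A \emph{zero-cycle} is a walk that ends at its starting node, whose edges have travel time zero and a common departure time, and whose nodes all have $\alpha_v=0$. If there is none, $G$ is \emph{zero-acyclic}. We call a walk \emph{cyclic} if its first edge extends its last edge.

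\begin{lemma}\label{lem:cyc}
Every cyclic walk is a zero-cycle.
\end{lemma}

\begin{proof}
If $f$ extends $e=(u,v,\tau,\lambda)$, then $\dep(f)\ge\dep(e)+\lambda+\alpha_v\ge\dep(e)$. Around a cyclic walk, all these inequalities must be equalities.
\end{proof}

In particular, a walk in a zero-acyclic graph never repeats an edge, so there are finitely many walks.

Let $E_v^{arr}$ list the edges entering $v$ by non-decreasing arrival time, and let $E_v^{dep}$ list the edges leaving $v$ by non-decreasing departure time. We need nothing else from the input, and both input formats of~\cite{BV} provide these lists in linear time.
\begin{itemize}
\item A \emph{doubly-sorted representation} consists of two cross-linked lists of all edges. In the first, edges with the same head are sorted by arrival time. In the second, edges with the same tail are sorted by departure time. We distribute the first list by head and the second by tail, preserving the order.
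\item The \emph{space-time representation} has a vertex $v_t$ whenever some edge enters or leaves $v$ at time $t$. It has an arc $(u_\tau,v_{\tau+\lambda})$ for each edge $(u,v,\tau,\lambda)$, and a path of waiting arcs through the copies of each node in chronological order. We follow each such path and list the edges that enter and leave it.
\end{itemize}

\section{Warming up: cutting sliding windows into blocks}\label{sec:cut}

For integers $l\le r$, let $(l,r]=\{l+1,\dots,r\}$. A \emph{cut} at $h$ separates position $h$ from position $h+1$, and a set of cuts divides $(0,p]$ into \emph{blocks}. Prefixes and suffixes of blocks may be empty.

\begin{lemma}\label{lem:cut}
Let $l_1\le\dots\le l_q$ and $r_1\le\dots\le r_q$ be integers with $0\le l_k\le r_k\le p$. Cut $(0,p]$ at the positions
\[
h_0=0,\qquad
h_k=\begin{cases}h_{k-1}&\text{if }h_{k-1}\ge l_k,\\ r_k&\text{otherwise}\end{cases}
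\qquad(1\le k\le q).
\]
Then $l_k\le h_k\le r_k$, the interval $(l_k,h_k]$ is a suffix of a block, and $(h_k,r_k]$ is a prefix of a block.
\end{lemma}

\begin{proof}
The rule gives $h_k\ge l_k$ and $h_k\ge h_{k-1}$. Also $h_k\le r_k$, since $h_k$ is $0$ or some $r_j$ with $j\le k$. A cut smaller than $h_k$ was abandoned at some step $j\le k$, so it is smaller than $l_j\le l_k$. A cut larger than $h_k$ is created at some step $j>k$, so it equals $r_j\ge r_k$. Hence no cut other than $h_k$ lies strictly between $l_k$ and $r_k$.
\end{proof}

For example, the windows $(0,2]$, $(1,3]$, $(1,4]$, $(3,6]$, $(4,7]$ give $h_1,\dots,h_5=0,3,3,3,7$ and the blocks $1\,2\,3\mid4\,5\,6\,7$. The third window is the suffix $2\,3$ followed by the prefix $4$.

\section{Single-source minimum-cost walks}\label{sec:main}

\subsection{Cost structures}

As in~\cite{BV}, a \emph{cost structure} $(C,\gamma,\oplus,\preceq)$ consists of a set $C$ totally ordered by $\preceq$, edge costs $\gamma:E\to C$, and a binary operation $\oplus$ on $C$. Walks have costs $\gamma_{\langle e\rangle}=\gamma(e)$ and $\gamma_{Q.f}=\gamma_Q\oplus\gamma(f)$. The only assumption is
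\begin{equation}\tag{isotonicity}
c_1\preceq c_2\quad\Longrightarrow\quad c_1\oplus c\preceq c_2\oplus c\qquad\text{for all }c_1,c_2,c\in C .
\end{equation}
Times and costs take unit space, and operations on them take unit time. We add a largest element $\infty$, with $\infty\oplus c=\infty$ and $\min\emptyset=\infty$. This preserves isotonicity.

\medskip\noindent
\fbox{\parbox{0.96\textwidth}{\textsc{Single-source all-reachable-edge minimum-cost problem.} Given $G$, a cost structure and a node $s$, compute for every edge $f$ the minimum cost $d(f)$ of a walk from $s$ whose last edge is $f$. The value $d(f)=\infty$ indicates that there is no such walk.}}
\medskip

Let $\sigma(f)=\gamma(f)$ if $f$ has tail $s$, and $\sigma(f)=\infty$ otherwise. A walk from $s$ ending with $f$ is either $\langle f\rangle$, or $Q.f$ for a walk $Q$ from $s$ ending with an edge of $W(f)$. By isotonicity, a cheapest such $Q$ gives a cheapest $Q.f$. We thus have Bellman's equation
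\begin{equation}\label{eq:bellman}
d(f)=\min\Bigl\{\sigma(f),\ \Bigl(\min_{e\in W(f)}d(e)\Bigr)\oplus\gamma(f)\Bigr\}.
\end{equation}

\subsection{Solving the problem with three recurrences}

\begin{theorem}[Brunelli and Viennot~\cite{BV}]\label{th:main}
For zero-acyclic temporal graphs and isotone cost structures, the single-source all-reachable-edge minimum-cost problem can be solved in linear time and space. The input may be any doubly-sorted representation or the space-time representation.
\end{theorem}

Fix a node $v$, and write $E_v^{arr}=(e_1,\dots,e_p)$ and $E_v^{dep}=(f_1,\dots,f_q)$. Define
\[
r_k=\#\{i:\arr(e_i)+\alpha_v\le\dep(f_k)\},\qquad
l_k=\#\{i\le r_k:\arr(e_i)+\beta_v<\dep(f_k)\}.
\]
Both lists are sorted, so each of these two sets is an initial segment that can only grow with $k$. Hence $l_k$ and $r_k$ are non-decreasing, $l_k\le r_k$, and $W(f_k)=\{e_i:i\in(l_k,r_k]\}$.

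Cut $E_v^{arr}$ into blocks by Lemma~\ref{lem:cut}, and do the same at every node. Each window $W(f)$ is then the union of a suffix of a block and a prefix of a block. Let $x_f$ be the first edge of the suffix and $y_f$ the last edge of the prefix, with value $\bot$ for an empty part.

For an edge $e$, let $\prv(e)$ and $\nxt(e)$ be its neighbours in its block, with value $\bot$ at the ends. Let $P(e)$ be the minimum of $d$ over the prefix of this block that ends at $e$. Let $S(e)$ be the minimum of $d$ over the suffix that starts at $e$. Put $P(\bot)=S(\bot)=\infty$. Equation~\eqref{eq:bellman} and these definitions give, for all edges $e$ and $f$,
\begin{align}
d(f)&=\min\bigl\{\sigma(f),\ \min\{S(x_f),P(y_f)\}\oplus\gamma(f)\bigr\},\label{eq:d}\\
P(e)&=\min\{d(e),\,P(\prv(e))\},\label{eq:P}\\
S(e)&=\min\{d(e),\,S(\nxt(e))\}.\label{eq:S}
\end{align}
The \emph{dependency digraph} $D$ has as vertices the $3M$ symbols $d(e),P(e),S(e)$ for $e\in E$. The arcs entering a symbol come from the symbols on the right-hand side of its equation, so there are at most two of them. Algorithm~\ref{alg} builds the equations and evaluates them.

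\begin{algorithm}[ht]
\KwIn{The lists $E_v^{arr},E_v^{dep}$ of a zero-acyclic temporal graph, an isotone cost structure, and a source $s$.}
\KwOut{The value $d(f)$ for every edge $f$.}
\For{each node $v$, with $E_v^{arr}=(e_1,\dots,e_p)$}{
  $l:=0$, $r:=0$, $h:=0$\;
  \For{each edge $f$ of $E_v^{dep}$, in order}{
    \lWhile{$r<p$ and $\arr(e_{r+1})+\alpha_v\le\dep(f)$}{$r:=r+1$}
    \lWhile{$l<r$ and $\arr(e_{l+1})+\beta_v<\dep(f)$}{$l:=l+1$}
    \lIf{$h<l$}{set $h:=r$ and cut $E_v^{arr}$ after $e_h$}
    Set $x_f:=e_{l+1}$ if $l<h$, and $x_f:=\bot$ otherwise.\;
    Set $y_f:=e_r$ if $h<r$, and $y_f:=\bot$ otherwise.\;
  }
}
Build $D$ and evaluate \eqref{eq:d}--\eqref{eq:S} in a topological order of $D$.\;
\caption{Computing the minimum cost of a walk from $s$ ending with each edge.}
\label{alg}
\end{algorithm}

It remains to see that the equations are not circular. Call a path or cycle of $D$ from $d(e)$ to $d(f)$ a \emph{link} if all its inner vertices are $P$- or $S$-vertices.

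\begin{lemma}\label{lem:link}
In any temporal graph, every cycle of $D$ contains a $d$-vertex, and there is a link from $d(e)$ to $d(f)$ if and only if $f$ extends $e$.
\end{lemma}

\begin{proof}
Once the $d$-vertices are removed, $D$ consists of two disjoint paths for each block: the $P$-vertices from left to right and the $S$-vertices from right to left. This proves the first claim. A link from $d(e)$ to $d(f)$ either follows a $P$-path from $P(e)$ to $P(y_f)$ or follows an $S$-path from $S(e)$ to $S(x_f)$. So it exists exactly when $e$ is in the prefix ending at $y_f$ or in the suffix starting at $x_f$, that is, when $e\in W(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Correctness.} When Algorithm~\ref{alg} has processed $f_k$ at node $v$, its variables $l,r,h$ equal $l_k,r_k,h_k$. So it builds the equations above. By Lemma~\ref{lem:link}, the $d$-vertices along a cycle of $D$ would form a cyclic walk, which Lemma~\ref{lem:cyc} excludes. Thus $D$ has a topological order. In that order, each of the identities \eqref{eq:d}--\eqref{eq:S} computes its left-hand side from values already known.

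\emph{Complexity analysis.} The indices $l$ and $r$ only increase, so node $v$ takes time $O(|E_v^{arr}|+|E_v^{dep}|)$. The digraph $D$ has $3M$ vertices and at most $6M$ arcs, so a topological order is found in linear time and space~\cite{Kahn}. Each equation is evaluated once, in constant time.
\end{proof}

To recover the walks, store with each finite value $P(\cdot)$ or $S(\cdot)$ an edge attaining it. If $d(f)\ne\sigma(f)$, Equation~\eqref{eq:d} then supplies a parent $e\in W(f)$ with $d(f)=d(e)\oplus\gamma(f)$. Following parents gives an optimal walk in time proportional to its length. Reading the finite values $d(e)$ along $E_v^{arr}$ gives the sorted output lists of~\cite{BV}, so the applications to specific criteria in~\cite[Section~5]{BV} carry over unchanged. Note also that $D$ and its topological order depend neither on the source nor on the costs.

\section{Handling zero-cycles}\label{sec:zero}

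When zero-cycles are allowed, Brunelli and Viennot add the following assumption:
\begin{equation}\tag{absorption}
c\preceq c\oplus\gamma(e)\quad\text{for all $c\in C$ and all edges $e=(u,v,\tau,0)$ with $\alpha_u=\alpha_v=0$.}
\end{equation}
If a walk repeats an edge, the part after the first occurrence, up to and including the second, is a cyclic walk. By Lemma~\ref{lem:cyc}, absorption and isotonicity, deleting that part does not increase the cost. So the minima $d(f)$ still exist, and \eqref{eq:bellman}--\eqref{eq:S} still hold. As in~\cite{Bentert,BV}, we deal with the cycles by Dijkstra's algorithm~\cite{Dijkstra}, whose algebraic form is studied in~\cite{Sobrinho}.

\begin{theorem}[{Brunelli and Viennot~\cite[Theorem~4]{BV}}]\label{th:zero}
For temporal graphs with $n\ge2$ nodes and cost structures satisfying isotonicity and absorption, the single-source all-reachable-edge minimum-cost problem can be solved in $O(M\log n)$ time and linear space, from either representation.
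\end{theorem}

\begin{proof}
Compute the strong components of $D$ in linear time~\cite{Tarjan} and process them in topological order. As $D$ has no loops, a component with one vertex is evaluated by its equation.

Let $K$ be a larger component, and let $Z=\{e:d(e)\in K\}$. By Lemma~\ref{lem:link}, any one or two edges of $Z$ lie on a common cyclic walk. By Lemma~\ref{lem:cyc}, the edges of $Z$ therefore have the same departure time, travel time zero, and $\alpha=0$ at both ends. So absorption applies to them, and each of them extends every edge of $Z$ that enters its tail. For $f\in Z$ and a node $v$, define
\[
d_0(f)=\min\Bigl\{\sigma(f),\ \Bigl(\min_{e\in W(f)\setminus Z}d(e)\Bigr)\oplus\gamma(f)\Bigr\},
\qquad
b(v)=\min\{d(e):e\in Z\text{ has head }v\}.
\]
We proceed in three steps.
\begin{enumerate}
\item Temporarily set $d(e):=\infty$ for all $e\in Z$. Evaluate the $P$- and $S$-vertices of $K$ along their paths, and then the right-hand side of~\eqref{eq:d} for each $f\in Z$. The result is $d_0(f)$. Indeed, a link between two vertices of $K$ stays in $K$, so the values read from earlier components involve no edge of $Z$.
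\item Compute $b$ by Dijkstra's algorithm on $Z$, viewed as a static digraph. Initially $\key(v)$ is the minimum of $d_0(f)$ over the edges $f\in Z$ with head $v$. Repeatedly extract a node $u$ of minimum key. For each $f\in Z$ from $u$ to a node $w$ not yet extracted, set $\key(w):=\min\{\key(w),\key(u)\oplus\gamma(f)\}$.
\item For each $f\in Z$ with tail $u$, set $d(f):=\min\{d_0(f),b(u)\oplus\gamma(f)\}$. This is correct by~\eqref{eq:bellman} and isotonicity. Then evaluate the $P$- and $S$-vertices of $K$ again.
\end{enumerate}

\emph{Correctness of Step 2.} We show by induction that $\key(v)=b(v)$ when $v$ is extracted. A finite $\key(v)$ is always the cost of a walk from $s$ that enters $v$ by an edge of $Z$, so $b(v)\preceq\key(v)$. For the converse we may assume that $b(v)$ is finite. Take such a walk $Q$ of cost $b(v)$, and let $g_1,\dots,g_j$ be its longest suffix of edges in $Z$. Let $g_i$ be the first of these edges whose head $w$ was not extracted before $v$, and let $Q'$ be the part of $Q$ up to $g_i$.

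If $i=1$, then $\key(w)\preceq d_0(g_1)\preceq\gamma_{Q'}$. If $i>1$, the tail $u$ of $g_i$ was extracted earlier with key $b(u)$, so $\key(w)\preceq b(u)\oplus\gamma(g_i)\preceq\gamma_{Q'}$ by isotonicity. In both cases, the choice of $v$ and absorption give
\[
\key(v)\preceq\key(w)\preceq\gamma_{Q'}\preceq\gamma_Q=b(v).
\]

\emph{Complexity analysis.} Steps 1 and 3 take time $O(|K|)$. Step 2 performs $O(|Z|)$ operations on a binary heap of at most $n$ nodes. Summing over the components gives $O(M\log n)$ time, and the space is linear.
\end{proof}

\end{document}
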